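\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}

\title{String equations of the Volterra and Bogoyavlensky lattices\\ as discrete Painlev\'e systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the stationary equations for the additional symmetries of the Bogoyavlensky lattice of any order $p$. Each of them is labelled by a polynomial $Q$. With no assumption on the roots of $Q$, we prove that it is equivalent to an explicit difference system of the Painlev\'e type with unknowns in $\mathbb C[\lambda]/(Q)$. This was known for the Volterra lattice ($p=1$) and simple roots. The systems are consistent with the lattice hierarchy and have isomonodromic Lax pairs. For the one-component system with $m$ nonzero roots of arbitrary multiplicities, we construct a lattice $\mathbb Z^{m+2p}$ of B\"acklund transformations.
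\end{abstract}

\section{Introduction}

The Bogoyavlensky lattice
\begin{equation}\label{BL}
 u_{n,x}=u_nK(u_n),\qquad K=T^p+\dots+T-T^{-1}-\dots-T^{-p},\qquad T:n\mapsto n+1,
\end{equation}
contains the Volterra lattice as the case $p=1$. It belongs to a hierarchy of commuting flows $u_{n,t_k}=u_nK(h^{(k)}_n)$, where $t_1=x$, $h^{(1)}_n=u_n$, $h^{(2)}_n=u_n(u_{n-p}+\dots+u_{n+p})$, and so on. It also has a recursion operator $R$ \cite{Wang} and the scaling symmetry $u_\tau=u+\sum_{k=1}^r kt_ku_{t_k}$. Our subject is the string equations
\begin{equation}\label{PQ}
 P(R)(u_x)+Q(R)(u_\tau)=0,
\end{equation}
where $P$ and $Q$ are polynomials and $Q$ is monic of degree $d$. In this form they are hard to use, since every application of $R$ brings new nonlocal variables.

For $p=1$ and $Q$ with $m$ simple roots, Adler \cite{Adler} reduced (\ref{PQ}) to an explicit system generalizing dP$_1$ and dP$_{34}$. His idea was to divide by $Q(R)$, which gives the stationary equation for a sum of the scaling symmetry and negative flows. He also found a Lax pair and, for nonzero roots, a $\mathbb Z^m$ lattice of B\"acklund transformations, with an outline of the proof. Multiple roots were left open.

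We solve the problem for all $Q$ and all $p$. Let $A=\mathbb C[\lambda]/(Q)$. For $f\in A$, let $\av f$ be the sum of the residues of $f/Q$ at the roots of $Q$. If $Q(0)\ne0$, the basic system is
\begin{equation}\label{one}
\left\{\begin{aligned}
 &u_n\prod_{i=0}^p(\kappa+y_{n-i}+\dots+y_{n-i+p})
   =\lambda y_n\prod_{i=1}^p(\kappa+y_{n-i+1}+\dots+y_{n-i+p}),\\
 &\sum_{k=1}^r kt_kh^{(k)}_n+\zeta_n=\av{y_n}.
\end{aligned}\right.
\end{equation}
Here $y_n$ and the constant $\kappa$ lie in $A$, and
\begin{equation}\label{zeta}
 \zeta_n=\frac{n}{p(p+1)}+\delta_n+\varepsilon_n,\qquad
 \delta_{n+p}=\delta_n,\qquad \varepsilon_n+\dots+\varepsilon_{n+p}=0.
\end{equation}
Our main result (Proposition \ref{pr:main}) states that a nowhere vanishing sequence solves (\ref{PQ}) if and only if it solves a system of this kind with $p+1$ variables $y^j_n\in A$. No genericity is assumed, either for $Q$ or for the solution. The root $\lambda=0$ requires only a different normalization of the first equation.

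For $p=1$ and simple roots $\alpha_j$, the variables $(2y_n+\kappa)(\alpha_j)/Q'(\alpha_j)$ turn (\ref{one}) into the system of \cite{Adler}. Its lowest cases go back to \cite{FIK,AS}, and the KdV analogue is studied in \cite{AK}. Less was known for $p>1$. The case $Q=1$ is Svinin's generalization of the dP$_1$ hierarchy \cite{Svinin}; see \cite{AAGL} for recent work relating (\ref{BL}) to the $A^{(1)}_{2p}$ Painlev\'e equations. In \cite{Catalan} the master symmetry was set aside because of its nonlocality, and one non-autonomous reduction was found for the modified lattice instead. That reduction may be related to our case $r=d=1$, for which we claim no priority. For $p=2$ and $Q=\lambda-\alpha$, this case is the fourth order analogue of dP$_{34}$
\[
 (y_n-\zeta_n)\prod_{i=0}^2(\kappa+y_{n-i}+y_{n-i+1}+y_{n-i+2})
 =\alpha xy_n(\kappa+y_{n-1}+y_n)(\kappa+y_n+y_{n+1}).
\]

Section \ref{s:neg} introduces the negative flows with values in $A$. Section \ref{s:red} proves the equivalence, the consistency with the hierarchy and the Lax representation. Section \ref{s:BT} constructs a lattice $\mathbb Z^{m+2p}$ of B\"acklund transformations of (\ref{one}), where $m$ is the number of distinct roots. Its rank equals the number of independent exponents of the system.

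\section{Negative flows of the Bogoyavlensky lattice}\label{s:neg}

Throughout, $N=p+1$, a \emph{class} is a residue class modulo $N$, and $u_n\ne0$ for all $n\in\mathbb Z$. We identify $fT^k$ with the infinite matrix that has $f_n$ in position $(n,n+k)$. A matrix is \emph{banded} if it contains finitely many powers of $T$, and \emph{graded} if it contains only powers of $T^N$. We write $X=X_++X_-$, where $X_-$ collects the negative powers. Any matrix can be multiplied by banded ones.

Let $H$ be banded, and let both its extreme coefficients be invertible for all $n$. Then $H$ has an inverse among the series in $T$, and another among the series in $T^{-1}$. We also use the following \emph{division rule}: a banded $F$ that annihilates $\ker H$ has the form $F'H$ with $F'$ banded. Indeed, $F$ can be reduced modulo $H$ to a combination of $\dim\ker H$ consecutive powers, and that many consecutive values of an element of $\ker H$ are arbitrary.

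Put
\[
 L=T+uT^{-p},\qquad \Lambda=L^N.
\]
The operator $\Lambda$ is graded, with powers from $T^{-pN}$ to $T^N$. Let $X$ be graded and commute with $L$. In $[X_+,L]=-[X_-,L]$, the left side has no powers below $T^{-p}$ and the right side has none above it. Hence
\begin{equation}\label{uX}
 [X_+,L]=u_XT^{-p},\qquad (u_X)_n=u_n(X_{nn}-X_{n-p,n-p}).
\end{equation}
Let $\partial_X$ be the derivation of polynomials in the $u_n$ that sends $u$ to $u_X$. Then $\partial_XL^i=[X_+,L^i]$. The flows of the hierarchy are $\partial_k=\partial_{\Lambda^k}$.

Let $Y=L^{kN-1}$ and $h^{(k)}_n=u_nY_{n-p,n}$, a homogeneous polynomial of degree $k$. The diagonal of $\Lambda^k=LY=YL$ equals $Y_{n+1,n}+h^{(k)}_n=Y_{n,n-1}+h^{(k)}_{n+p}$. A shift invariant polynomial without constant term is zero, so
\begin{equation}\label{hk}
 Y_{n+1,n}=h^{(k)}_{n+1}+\dots+h^{(k)}_{n+p},\qquad
 (\Lambda^k)_{nn}=h^{(k)}_n+\dots+h^{(k)}_{n+p}.
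\end{equation}
Since $K=(1-T^{-p})(1+T+\dots+T^p)$, this gives $\partial_ku_n=u_nK(h^{(k)}_n)$. The two factors of $K$ are coprime, so (\ref{zeta}) is the general solution of $K\zeta=1$.

\begin{proposition}\label{pr:id}
Let $X$ and $Y'$ commute with $L$, let $X$ be graded, and let $Y'$ contain only powers $T^i$ with $i\equiv-1\pmod N$. Then
\begin{gather}
 [\Lambda^k_+,X]_+=[\Lambda^k_+,X_+]+\partial_X\Lambda^k_+,\label{zc}\\
 [\Lambda^k_+,X]_{nn}=\partial_X(\Lambda^k)_{nn},\qquad
 [\Lambda^k_+,Y']_{n+1,n}=\partial_{LY'}Y_{n+1,n}.\label{sym}
\end{gather}
In particular, $\partial_kh^{(l)}_n=\partial_lh^{(k)}_n$.
\end{proposition}

\begin{proof}
We have $[\Lambda^k_+,X_-]_+=[\Lambda^k,X_-]_+=[X_+,\Lambda^k]_+$. This is (\ref{zc}), and its diagonal is the first identity (\ref{sym}).

Let $\Pi$ be the projector onto the indices greater than $n$. In position $(n+1,n)$, the matrix $[(LY)_+,Y']$ agrees with $YL\Pi Y'+Y'\Pi LY-LYY'$. The same holds with $Y$ and $Y'$ interchanged. So the two sides of the second identity differ by
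\[
 \bigl(Y[L,\Pi]Y'-Y'[L,\Pi]Y\bigr)_{n+1,n}.
\]
Row $n+1$ of $Y$ or $Y'$ is supported on the class of $n$. In the rows of this class, the only nonzero entry of $[L,\Pi]$ is $1$ in position $(n,n+1)$. Both terms therefore equal $Y_{n+1,n}Y'_{n+1,n}$. The last assertion follows from (\ref{hk}).
\end{proof}

We define the recursion operator from the Lax operator, by the method of \cite{GKS}. Because of integration constants it is a linear relation: $g'\in Rg$ means that
\begin{equation}\label{R}
 g'T^{-p}=gT^{-p}\Lambda+[S,L]
\end{equation}
for some graded $S$ with powers from $T^{-pN}$ to $T^0$. For $p=1$, write $S=s_n-w_{n+1}u_nu_{n-1}T^{-2}$. Then (\ref{R}) amounts to $s_{n+1}-s_n=g_n$ and
\begin{equation}\label{R1}
 g_n=u_n(w_{n+1}-w_n),\qquad g'_n=u_ng_n+u_n(u_{n+1}w_{n+2}-u_{n-1}w_{n-1}).
\end{equation}
This is the recursion operator used in \cite{Adler}. For any $p$, the choice $S=(X\Lambda)_+-X_+\Lambda=(X_-\Lambda)_+-(X_+\Lambda)_-$ shows that
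\begin{equation}\label{RX}
 u_{X\Lambda}\in Ru_X.
\end{equation}
Thus $R$ generates the hierarchy, and matrices with $X\Lambda=\lambda X$ give negative flows. We now construct such matrices from one scalar equation.

\begin{definition}
Fix a class $j$. Put $\chi_n=1$, $e_n=\lambda$ for $n\equiv j$, and $\chi_n=0$, $e_n=1$ otherwise. For $y_n\in A$ and a constant $\beta\in A$, let
\[
 c_n=y_n+\dots+y_{n+p},\qquad b_n=e_ny_n+\beta\chi_n,\qquad a_n=e_nc_n-b_n.
\]
The negative flow of type $j$ is $\partial_\xi u_n=u_nK(y_n)$, where
\begin{equation}\label{neg}
 u_nc_nc_{n-1}\cdots c_{n-p}=b_na_{n-1}\cdots a_{n-p}.
\end{equation}
A solution of (\ref{neg}) is \emph{regular} if all $c_n$ are invertible in $A$.
\end{definition}

\begin{proposition}\label{pr:neg}
The formulae
\begin{equation}\label{sq}
 c_n=\varphi_n\psi_n,\qquad a_n=\varphi_n\psi_{n+1},\qquad b_n=u_n\varphi_n\psi_{n-p}
\end{equation}
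identify the regular solutions $(y,\beta)$ of (\ref{neg}) with the pairs of sequences of invertible elements satisfying
\begin{equation}\label{lin}
 \psi_{n+1}+u_n\psi_{n-p}=e_n\psi_n,\qquad
 \varphi_{n-1}+u_{n+p}\varphi_{n+p}=e_{n-1}\varphi_n,
\end{equation}
up to opposite rescalings of $\psi$ and $\varphi$. The rules $\partial_ky_n=\partial_\xi h^{(k)}_n$, $\partial_k\beta=0$ extend the $\partial_k$ to commuting flows on regular solutions.
\end{proposition}

\begin{proof}
For a regular solution, all $a_n$ and $b_n$ are invertible. Define $\psi$ by $\psi_{n+1}/\psi_n=a_n/c_n$, and put $\varphi_n=c_n/\psi_n$. Then (\ref{neg}) is the third formula (\ref{sq}), and (\ref{lin}) becomes
\begin{equation}\label{abc}
 a_n+b_n=e_nc_n,\qquad a_n+b_{n+N}=e_nc_{n+1}.
\end{equation}
Both relations hold by the definition of $a,b,c$.

Conversely, (\ref{sq}) and (\ref{lin}) imply (\ref{neg}) and (\ref{abc}), so $b_{n+N}-b_n=e_n(c_{n+1}-c_n)$. Put $y_n=b_n$ for $n\not\equiv j$ and $y_n=c_n-y_{n+1}-\dots-y_{n+p}$ for $n\equiv j$. The difference $c_n-y_n-\dots-y_{n+p}$ vanishes for $n\equiv j$, and is unchanged by $n\mapsto n+1$ for $n\not\equiv j$. Hence it is zero for all $n$. It follows that $b_n-\lambda y_n$ is a constant $\beta$ on the class $j$.

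Let $\hat X_{nk}=\psi_n\varphi_k$ for $n\equiv k$, and $\hat X_{nk}=0$ otherwise. By (\ref{lin}),
\begin{equation}\label{hatX}
 [L,\hat X]=0,\qquad \Lambda\hat X=\lambda\hat X,
\end{equation}
and $\partial_\xi=\partial_{\hat X}$. Put $\partial_k\psi=\Lambda^k_+\psi$ and $\partial_k\varphi=-\varphi\Lambda^k_+$. These flows preserve (\ref{lin}), because graded operators commute with multiplication by $e_n$. They commute by (\ref{zc}) with $X=\Lambda^l$, and $\partial_k\hat X=[\Lambda^k_+,\hat X]$. Applying (\ref{sym}) to $\hat X$ and $Y'=L^p\hat X$, we get
\[
 \partial_kc_n=\partial_\xi(\Lambda^k)_{nn},\qquad
 e_{n+1}\cdots e_{n+p}\,\partial_ka_n=\lambda\,\partial_\xi Y_{n+1,n}.
\]
These are polynomial identities in $\lambda$, the $u_n^{\pm1}$ and the initial data of (\ref{lin}). So we may cancel $e_{n+1}\cdots e_{n+p}$ before reducing modulo $Q$. By (\ref{hk}), $\partial_kb_n=e_n\partial_\xi h^{(k)}_n$. Together with the formula for $\partial_kc_n$, this gives the stated rules.
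\end{proof}

\begin{remark}
Formulae (\ref{sq}) show that $\partial_\xi$ is a squared eigenfunction symmetry. The use of such symmetries is standard; for (\ref{BL}), see the study of self-consistent sources in \cite{MCT}. Taking values in $A$ lets one equation include the derivatives in $\lambda$ that multiple roots require.
\end{remark}

\section{Non-autonomous reductions}\label{s:red}

In (\ref{PQ}) we take $R^i(u_x)$ to be the local flow $u_{t_{i+1}}$. For $Q=\sum q_i\lambda^i$, we take $Q(R)(u_\tau)$ to be $\sum q_ig_i$ for some chain $g_0=u_\tau$, $g_{i+1}\in Rg_i$.

The polynomial $P$ can be removed. Let $X=\Lambda P(\Lambda)Q(\Lambda)^{-1}$, expanded in powers of $T^{-1}$. By (\ref{RX}), the sequences $u_{X\Lambda^i}$ form a chain, and $\sum q_iu_{X\Lambda^i}=P(R)(u_x)$. Moreover, $u_X$ is a finite linear combination of the $u_{t_k}$. After a shift of the $t_k$, with $r$ increased if necessary, (\ref{PQ}) therefore becomes
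\begin{equation}\label{string}
 Q(R)(u_\tau)=0.
\end{equation}

For a set $J$ of classes, consider the system
\begin{equation}\label{sys}
\left\{\begin{aligned}
 &u_nc^j_nc^j_{n-1}\cdots c^j_{n-p}=b^j_na^j_{n-1}\cdots a^j_{n-p},\qquad j\in J,\\
 &\sum_{k=1}^r kt_kh^{(k)}_n+\zeta_n=\sum_{j\in J}\av{y^j_n},
\end{aligned}\right.
\end{equation}
where the $j$th equation is (\ref{neg}) of type $j$, with its own constant $\beta^j$. To show that it covers every solution of (\ref{string}), we need the following decomposition.

\begin{proposition}\label{pr:dec}
Let $\hat X$ be any graded matrix over $A$ satisfying (\ref{hatX}). Then there are regular solutions $y^0,\dots,y^p$ of (\ref{neg}), of types $0,\dots,p$, such that $\hat X_{nn}=\sum_jc^j_n$.
\end{proposition}

\begin{proof}
We first choose solutions $\psi^j$ of the first equation (\ref{lin}), one of each type, such that all the determinants
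\begin{equation}\label{minors}
 \det\bigl(\psi^j_{n-iN}\bigr)_{0\le i<|I|,\ j\in I},\qquad
 n\in\mathbb Z,\quad \emptyset\ne I\subset\{0,\dots,p\},
\end{equation}
are invertible. An element of $A$ is invertible if it vanishes at no root of $Q$, and there are countably many determinants. So it suffices to show, for each fixed $\lambda\in\mathbb C$, that each determinant is a nonzero polynomial in the initial data.

Let $v$ be supported on the class $j$ and satisfy $\Lambda v=\lambda v$. Any $N$ consecutive values of $v$ in this class can be prescribed, and $\psi=(1+L+\dots+L^p)v$ is a solution of type $j$. If $n+s\equiv j$ with $0\le s\le p$, then $\psi=L^sv$ on the class of $n$. Since $L^s$ is monic, with powers from $T^s$ to $T^{s-sN}$, the $N-s$ values $\psi_n,\psi_{n-N},\dots,\psi_{n-(p-s)N}$ can be prescribed. The numbers $N-s$ are distinct for distinct types. Order the columns of (\ref{minors}) by these numbers. Then the $i$th column has at least $i$ free initial entries, and we make them $0,\dots,0,1$. The determinant becomes $\pm1$, as required.

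Column $k$ of $\hat X$ solves $\Lambda v=\lambda v$ on the class of $k$. The restrictions of the $\psi^j$ form a basis of these solutions. Hence there are unique $\varphi^j_k$ with
\begin{equation}\label{decomp}
 \hat X_{nk}=\sum_j\psi^j_n\varphi^j_k,\qquad n\equiv k.
\end{equation}
The equality $L\hat X=\hat XL$ reads $\sum_j\psi^j_n\bigl((\varphi^jL)_k-e^j_{k-1}\varphi^j_k\bigr)=0$ for all $n\equiv k-1$. So $\varphi^j$ satisfies the second equation (\ref{lin}).

It remains to make the $\varphi^j_k$ invertible. Let $\Gamma^-$ and $\Gamma^+$ be the inverses of $\Lambda-\lambda$ in powers of $T^{-1}$ and of $T$. The matrix $C=\Gamma^--\Gamma^+$ satisfies (\ref{hatX}). Its column $k$ has $1$ in row $k+N$ and $0$ in rows $k,k-N,\dots,k-(p-1)N$. By Cramer's rule, the coefficients in the decomposition (\ref{decomp}) of $C$ are ratios of determinants (\ref{minors}), up to sign. Thus they are invertible. Replace $\hat X$ by $\hat X+sC$, with $s\in\mathbb C$ outside a countable set. The diagonal is unchanged, all $\varphi^j_k$ become invertible, and Proposition \ref{pr:neg} applies.
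\end{proof}

Let $\nu=\operatorname{diag}(n)$ and $V=\nu/N+\sum_kkt_k\Lambda^k_+$. Since $[\nu,L]=NuT^{-p}-L$, we have
\begin{equation}\label{V}
 u_\tau T^{-p}=[V,L]+L/N.
\end{equation}
Item (ii) below is the usual operator form of a string equation, in the spirit of \cite{OS}.

\begin{proposition}\label{pr:main}
Let $p\ge1$, let $Q$ be any monic polynomial of degree $d$, and fix $t_1,\dots,t_r$. For a nowhere vanishing sequence $u$, the following are equivalent.
\begin{itemize}
\item[(i)] Equation (\ref{string}) holds.
\item[(ii)] There is a graded $S$, with powers from $T^{-pNd}$ to $T^{N(d-1)}$, such that $B=VQ(\Lambda)+S$ satisfies
\begin{equation}\label{LB}
 [L,B]=LQ(\Lambda)/N.
\end{equation}
\item[(iii)] $u_\tau=u_X$ for a graded $X$ with $[L,X]=0$ and $XQ(\Lambda)=0$.
\item[(iv)] For some $\beta^j$ and $\zeta$, the sequence $u$ extends to a regular solution of (\ref{sys}) with $J=\{0,\dots,p\}$.
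\end{itemize}
A regular solution of (\ref{sys}) with any smaller $J$ also satisfies (i).
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Iterating (\ref{R}) gives $g_iT^{-p}=u_\tau T^{-p}\Lambda^i+[S^{(i)},L]$, where $S^{(i)}$ has powers from $T^{-pNi}$ to $T^{N(i-1)}$. Put $S=\sum q_iS^{(i)}$. Then $[S,L]=-u_\tau T^{-p}Q(\Lambda)$, which is equivalent to (\ref{LB}) by (\ref{V}).

(ii)$\Rightarrow$(iii). Let $G^-$ and $G^+$ be the inverses of $Q(\Lambda)$ in powers of $T^{-1}$ and of $T$. They commute with $L$, and begin with $T^{-Nd}$ and $T^{pNd}$ respectively. Hence $[SG^\pm,L]=-u_\tau T^{-p}$, the series $SG^-$ has only negative powers, and $SG^+$ has none. The matrix $X=SG^--SG^+$ commutes with $L$ and satisfies $XQ(\Lambda)=0$. Since $X_+=-SG^+$, we get $u_X=u_\tau$. Note that $S$ is recovered from $X$ by
\begin{equation}\label{SX}
 S=X_-Q(\Lambda)=-X_+Q(\Lambda).
\end{equation}

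(iii)$\Rightarrow$(i). Take $g_i=u_{X\Lambda^i}$ and use (\ref{RX}).

(iv)$\Rightarrow$(iii), for any $J$. Let $\hat X^j$ be the matrices from the proof of Proposition \ref{pr:neg}, and put $X=\sum_j\av{\hat X^j}$. Then
\begin{equation}\label{defect}
 (u_\tau-u_X)_n=u_n\Bigl(1+K\Bigl(\sum_kkt_kh^{(k)}_n-\sum_j\av{y^j_n}\Bigr)\Bigr),
\end{equation}
and this vanishes because $K\zeta=1$.

(iii)$\Rightarrow$(iv). The form $\av{fg}$ on $A$ is nondegenerate. So there is a unique matrix $\hat X$ over $A$ with
\begin{equation}\label{lift}
 \av{f\hat X}=Xf(\Lambda)\qquad\text{for all } f\in A.
\end{equation}
It is graded and satisfies (\ref{hatX}). Take the $y^j$ from Proposition \ref{pr:dec}. Formula (\ref{defect}) depends only on the diagonal of $X$, so it holds again. Its left side is zero, which gives the last equation (\ref{sys}) with $K\zeta=1$.
\end{proof}

For the Volterra lattice the two components can be merged. This settles the case of multiple roots in the notation of \cite{Adler}.

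\begin{proposition}\label{pr:volterra}
Let $p=1$ and let $Q$ be arbitrary. Every nowhere vanishing solution of (\ref{string}) satisfies
\begin{equation}\label{volt}
\left\{\begin{aligned}
 &u_n(y_{n+1}+y_n)(y_n+y_{n-1})=\lambda y_n^2+(-1)^n\beta y_n+\gamma,\\
 &\textstyle\sum_kkt_kh^{(k)}_n+\zeta_n=\av{y_n}
\end{aligned}\right.
\end{equation}
with some $y_n,\beta,\gamma\in A$. Conversely, (\ref{volt}) implies (\ref{string}) if all $y_n+y_{n-1}$ are invertible.
\end{proposition}

\begin{proof}
For $p=1$, equation (\ref{neg}) is the first equation (\ref{volt}) with $\gamma=0$ and $\beta=\pm\beta^j$. The difference of the first equations (\ref{volt}) at $n$ and $n-1$ is $y_n+y_{n-1}$ times the linear equation
\begin{equation}\label{voltlin}
 u_n(y_{n+1}+y_n)-u_{n-1}(y_{n-1}+y_{n-2})=\lambda(y_n-y_{n-1})+(-1)^n\beta.
\end{equation}
So $y^0+y^1$ satisfies (\ref{voltlin}), and therefore (\ref{volt}) with some $\gamma$. This way of adding negative flows is taken from \cite{Adler}. Conversely, apply $T+1$ to (\ref{voltlin}). The result is (\ref{R1}) with $w_n=y_n+y_{n-1}$ and $g'=\lambda g$. Hence the sequences $\av{\lambda^ig}$ form the required chain.
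\end{proof}

For example, let $Q=(\lambda-\alpha)^2$ and $y_n=v_n+(\lambda-\alpha)w_n$. Then $w_n=\sum kt_kh^{(k)}_n+\zeta_n$ and
\begin{gather*}
 u_n(v_{n+1}+v_n)(v_n+v_{n-1})=\alpha v_n^2+(-1)^n\beta_0v_n+\gamma_0,\\
 \begin{aligned}
 u_n\bigl((w_{n+1}+w_n)(v_n+v_{n-1})&+(v_{n+1}+v_n)(w_n+w_{n-1})\bigr)\\
 &=v_n^2+2\alpha v_nw_n+(-1)^n(\beta_0w_n+\beta_1v_n)+\gamma_1.
 \end{aligned}
\end{gather*}

We now let the $t_k$ vary. If $Q(0)=0$, we assume $\beta^j(0)\ne0$, which holds for every regular solution.

\begin{proposition}\label{pr:lax}
For $t_r\ne0$, system (\ref{sys}) defines a non-autonomous birational mapping in dimension $2p(r-1+|J|d)$. On regular solutions it is consistent with the flows $\partial_1,\dots,\partial_r$, where $\partial_kt_l=\delta_{kl}$ and $\zeta,\beta^j$ are constant. Put
\[
 X=\sum_j\av{\hat X^j},\qquad M=V-X_+,\qquad B=MQ(\Lambda).
\]
Then $B$ is banded and satisfies (\ref{LB}), and
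\begin{equation}\label{MB}
 \partial_kM=[\Lambda^k_+,M],\qquad \partial_kB=[\Lambda^k_+,B].
\end{equation}
\end{proposition}

\begin{proof}
Equation (\ref{neg}) involves $y_{n-p},\dots,y_{n+p}$. The extreme variables enter only through $c_{n-p}$ and $c_n$, so the equation is linear in each. For $r\ge2$, the extreme variables of the last equation are $u_{n\pm(r-1)p}$. They enter only through the monomials $u_nu_{n\pm p}\cdots u_{n\pm(r-1)p}$ of $h^{(r)}_n$. For $r=1$, the last equation expresses $u_n$ through the $y^j_n$. This proves the first assertion.

The first equations (\ref{sys}) are preserved by Proposition \ref{pr:neg}. By Propositions \ref{pr:id}, \ref{pr:neg} and Euler's identity, the $t_l$-derivative of the last equation is
\[
 lh^{(l)}_n+\sum_kkt_k\partial_kh^{(l)}_n-\partial_Xh^{(l)}_n=(\partial_\tau-\partial_X)h^{(l)}_n=0.
\]
This holds because $u_\tau=u_X$.

The operator $B$ is banded by (\ref{SX}), and $[L,M]=L/N$ by (\ref{V}). The derivation $u\mapsto u$ sends $\Lambda^l_+$ to $[\nu/N,\Lambda^l_+]+l\Lambda^l_+$. Combining this with (\ref{zc}) for $X$ and for each $\Lambda^k$, we obtain $\partial_lM=[\Lambda^l_+,M]+(\partial_\tau-\partial_X)\Lambda^l_+$. The last term vanishes.
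\end{proof}

Relations (\ref{LB}) and (\ref{MB}), together with the Lax equations of the hierarchy, are the compatibility conditions for
\[
 L\Psi=z\Psi,\qquad \lambda Q(\lambda)\Psi_\lambda=B\Psi,\qquad \Psi_{t_k}=\Lambda^k_+\Psi,
\]
where $\lambda=z^N$ is now a free spectral parameter. The first equation expresses all $\Psi_k$ through $N$ consecutive ones. The second then becomes an $N\times N$ linear system with rational coefficients in $z$, singular only at $0$, $\infty$ and the zeros of $Q(z^N)$. This is the isomonodromic Lax representation.

\section{Darboux--B\"acklund transformations}\label{s:BT}

Let $Q=\prod_{j=1}^m(\lambda-\alpha_j)^{d_j}$ with distinct $\alpha_j\ne0$, and let $J$ consist of one class. Take $b_n/e_n$ as the new $y_n$ and put $\kappa=-\beta/\lambda$. After a periodic change of $\zeta$, system (\ref{sys}) becomes (\ref{one}).

Fix $z\in A$ with $z^N=\lambda$. Replace $\psi_n,\varphi_n$ by $g_n\psi_n$, $\varphi_n/(zg_n)$, where $g_{n+1}/g_n=z/e_n$. Then
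\begin{equation}\label{untw}
 L\psi=z\psi,\quad \varphi L=z\varphi,\quad y_n=u_n\varphi_n\psi_{n-p},\quad
 \varphi_{n-1}\psi_n=\kappa+y_n+\dots+y_{n+p-1},
\end{equation}
and $\hat X_{nk}=z\psi_n\varphi_k$ for $n\equiv k$.

We regard the $t_k$, the parameters in $\zeta$ and $\kappa$, and the initial data as independent variables. Let $\mathbb F$ be the field of rational functions in them. By Proposition \ref{pr:lax}, system (\ref{one}) has a regular solution over $\mathbb F$, and the shift of $n$ induces an automorphism of $\mathbb F$. A \emph{B\"acklund transformation} is an automorphism of $\mathbb F$ that fixes the $t_k$, commutes with the $\partial_k$, and takes this solution to a solution of (\ref{one}) with new $\zeta$ and $\kappa$.

Define the \emph{exponents}
\begin{gather*}
 \omega_j=\operatorname*{res}_{\lambda=\alpha_j}\frac{\kappa}{Q},\qquad
 \rho_n=\frac nN-\zeta_n-\dots-\zeta_{n+p-1}-\av\kappa,\\
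 \mu_n=\rho_n-\zeta_{n+p},\qquad \sigma_s=\mu_{sN}.
\end{gather*}
By (\ref{zeta}), we have $\rho_{n+N}=\rho_n$, $\mu_{n+p}=\mu_n-1/N$ and $\sigma_{s+p}=\sigma_s-1$. Also
\begin{equation}\label{fuchs}
 \sum_{j=1}^m\omega_j+\sum_{i=0}^p\rho_i-\sum_{s=0}^{p-1}\sigma_s=\text{const},
\end{equation}
where the constant depends only on $p$. These $m+2p+1$ exponents determine the $m+2p$ parameters $\omega_j$ and $\zeta$, so (\ref{fuchs}) is the only relation among them.

\begin{proposition}\label{pr:BT}
System (\ref{one}) has a group of B\"acklund transformations isomorphic to $\mathbb Z^{m+2p}$. It realizes every integer translation of $(\omega,\rho,\sigma)$ that preserves (\ref{fuchs}), and it fixes the remaining polar coefficients of $\kappa/Q$.
\end{proposition}

These are Schlesinger transformations in the sense of \cite{JM}. We build them from Darboux transformations of $L$ (cf.\ \cite{Adler,AP}) and from reflections of the kind used in \cite{NY}. For $p=1$ the rank is $m+2$, and one of the two directions added to those of \cite{Adler} is the shift $n\mapsto n+2$.

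\begin{proof}
\emph{Step 1: the system in terms of $L$ and $B$.} Let $(L,B)$ satisfy (ii) of Proposition \ref{pr:main}, and let $\hat X$ be given by (\ref{lift}). By (\ref{LB}), $B$ acts on the free $A$-module $E$ of solutions of $L\eta=z\eta$. Restriction to a class identifies $E$ with the solutions of $\Lambda v=\lambda v$ on that class.

The operator $\hat S=\hat X_-(\Lambda-\lambda)=-\hat X_+(\Lambda-\lambda)$ contains only the $N$ powers $T^{-pN},\dots,T^{-N},T^0$. Hence it is determined by its action on $E$, and it determines $\hat X$. Write $\hat S=\sum_{i<d}\lambda^iS_i$ and $\Delta(x,\lambda)=(Q(x)-Q(\lambda))/(x-\lambda)$. The residue theorem gives $\av{\lambda^i\Delta(x,\lambda)}=x^i$ for $i<d$. By (\ref{SX}),
\[
 S=\av{\hat S\Delta(\Lambda,\lambda)}=\sum_iS_i\Lambda^i,
\]
so $B=\hat S$ on $E$.

Suppose that $\hat X_{nk}=z\psi_n\varphi_k$. Let $\Pi$ project onto the indices less than $n$, and let $\varphi^{[n]}$ be the part of $\varphi$ on the class of $n$. Row $n$ of $\hat S$ is $z\psi_n\varphi^{[n]}[\Pi,\Lambda]$. Expanding $[\Pi,\Lambda]=\sum_sL^s[\Pi,L]L^{p-s}$, we get for $\eta\in E$
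\[
 B\eta=\lambda W(\varphi,\eta)\psi,\qquad
 W(\varphi,\eta)=\varphi_{n-1}\eta_n-\sum_{k=n}^{n+p-1}u_k\varphi_k\eta_{k-p}.
\]
The form $W$ does not depend on $n$. It is a perfect pairing of the solutions of the two linear equations, and $W(\varphi,\psi)=\kappa$.

Conversely, suppose that $BE\subset A\psi$, where $\psi$ is a member of a basis of $E$. Then $B=\lambda W(\varphi,\cdot)\psi$ on $E$ for a unique $\varphi$, and so $\hat X_{nk}=z\psi_n\varphi_k$. By (\ref{untw}) and (\ref{defect}), we obtain a solution of (\ref{one}), with $\lambda\kappa=\operatorname{tr}B|_E$. We call this the \emph{rank one condition}. It can be checked at each root separately.

\emph{Step 2: the exponents in terms of $L$ and $B$.} The series $M=BG^+=V-X_+$ has no negative powers, and $M_{nn}=\mu_n$ by the last equation (\ref{one}). The $\mu_n$ within a class are distinct. This has the following consequence.

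$(*)$ Let $M_1,M_2$ be graded series without negative powers, both with diagonal $\mu$. If $U$ is graded and banded, and $UM_1-M_2U$ has no negative powers, then $U$ has none.

Indeed, a lowest term $gT^{-sN}$ of $U$ with $s>0$ contributes $g_n(\mu_{n-sN}-\mu_n)T^{-sN}$.

Next, write $\sum kt_k\Lambda^k-X=ZL$, where $Z=\sum kt_kL^{kN-1}-\av{\lambda^{-1}L^p\hat X}$. Since $(ZL)_+=Z_+L+\operatorname{diag}(Z_{n,n-1})$, formulae (\ref{hk}) and (\ref{untw}) give $M=\operatorname{diag}(\rho_n)+Z_+L$. The operator $Z_+Q(\Lambda)$ is banded. So $B=Q(0)\rho_n$ on the one-dimensional part of $\ker L$ in the class $n$.

On $\ker\Lambda$ we have $[L,B]=Q(0)L/N$. The filtration by the spaces $\ker L^s$ then shows that $B$ has on $\ker\Lambda$ the simple eigenvalues $Q(0)(\rho_i+s/N)$, $0\le i,s\le p$. The corresponding eigenvector lies in the class $i+s$.

\emph{Step 3: elementary transformations.} For $D=1-vT^{-N}$, the relation $\tilde LD=DL$ is equivalent to
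\begin{equation}\label{darb}
 \tilde u_n=u_n+v_{n+1}-v_n,\qquad \tilde u_nv_{n-p}=u_{n-N}v_n.
\end{equation}
We use two kinds of solutions $v$, and define $\tilde B$ by $\tilde BD=DB$.

(a) Let $a$ be one of the exponents $\omega_j$, $\rho_i$. For $a=\omega_j$, put $\alpha=\alpha_j$ and $\Omega_a=B\ker(\Lambda-\alpha)$. This space is spanned by the class components of $\psi|_{\lambda=\alpha}$. For $a=\rho_i$, put $\alpha=0$, and let $\Omega_a$ be spanned by the $N$ eigenvectors of Step 2 with this $i$.

In both cases $\Omega_a$ is invariant under $L$ and $B$, and is spanned by the class components of one sequence $\eta$. The construction is invariant under the automorphism $n\mapsto n+N$ of $\mathbb F$. If some $\eta_n$ vanished, a whole class component would vanish. So $v_n=\eta_n/\eta_{n-N}$ is defined and nonzero, and $\ker D=\Omega_a$. The division rule gives banded $\tilde L$, $\tilde B$ and $D'$ with
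\[
 D'D=\Lambda-\alpha,\qquad DD'=\tilde\Lambda-\alpha.
\]
Comparing powers shows that $\tilde L=T+\tilde uT^{-p}$, and $\tilde u_n\ne0$ by (\ref{darb}). The series $\tilde M=DMD^{-1}$ in powers of $T$ has no negative powers, and $\tilde\mu_n=\mu_{n-N}$. We denote this transformation by $\mathcal B_a$.

(b) Let $p\ge2$ and $f_n=M_{n-N,n}$. The coefficient of $T$ in $[L,M]=L/N$ gives
\begin{equation}\label{fn}
 u_nf_n-u_{n-N}f_{n-p}=\mu_n-\mu_{n-N}.
\end{equation}
The right side is nonzero and $p$-periodic. If one $f_n$ vanished, all would, by the shift automorphism. Hence $f_n\ne0$. Put $v_n=(\mu_n-\mu_{n-N})/f_n$ for $n\equiv i\pmod p$, and $v_n=0$ otherwise. Then (\ref{darb}) follows from (\ref{fn}). The only values of $u$ that change are
\[
 \tilde u_n=u_{n-N}v_n/v_{n-p},\qquad \tilde u_{n-1}=u_{n+p}v_n/v_{n+p},\qquad n\equiv i\pmod p,
\]
and they are nonzero. Here $D^{-1}=1+vT^{-N}$ is banded, and $D$ acts on disjoint pairs of indices $(n-N,n)$. Conjugation by $D$ changes the corresponding block of $M$ as follows:
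\[
 \begin{pmatrix}\mu_{n-N}&f_n\\0&\mu_n\end{pmatrix}\mapsto
 \begin{pmatrix}\mu_n&f_n\\0&\mu_{n-N}\end{pmatrix}.
\]
So $\tilde M$ has no negative powers. We obtain an involution $\mathcal S_i$, which interchanges $\sigma_{s-1}$ and $\sigma_s$ for $s\equiv i\pmod p$.

\emph{Step 4: the system is preserved.} We have seen that $\tilde B\tilde G^+=\tilde M$ has no negative powers. The series $BG^-$ equals $\nu/N+\sum kt_k\Lambda^k$ up to negative powers. Conjugation by $D$, in powers of $T^{-1}$, preserves this form. So $\tilde B\tilde G^--\tilde V$ has only negative powers. These two facts mean that $(\tilde L,\tilde B)$ satisfies (ii) with the same $t_k$.

We check the rank one condition at $\alpha_j$. For every transformation except $\mathcal B_{\omega_j}$, the map $D:E\to\tilde E$ is an isomorphism at this root and intertwines $B$ with $\tilde B$. So the condition holds there, and $\kappa$ is unchanged there.

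For $\mathcal B_{\omega_j}$, put $\epsilon=\lambda-\alpha$ and $l=d_j$. Consider the solutions of $\Lambda\eta=\lambda\eta$ on one class, with values in $\mathbb F[[\epsilon]]$. Since $[\Lambda,B]=\Lambda Q(\Lambda)$, the operator $\nabla=B-\lambda Q\partial_\lambda$ acts on them, and $\tilde\nabla D=D\nabla$. As $\kappa(\alpha)\ne0$, Step 1 gives a basis $\eta^0,\dots,\eta^p$ with
\[
 \eta^0\equiv\psi,\qquad \nabla\eta^0\equiv\lambda\kappa\eta^0,\qquad
 \nabla\eta^i\equiv0\ \ (i\ge1)\pmod{\epsilon^l}.
\]
For $i\ge1$ we have $\nabla(\epsilon^l\eta^i)\equiv-\alpha Q'(\alpha)\epsilon^l\eta^i$ modulo $\epsilon^{l+1}$. Since $\kappa(\alpha)+Q'(\alpha)\ne0$, we can add multiples of the $\epsilon^l\eta^i$ to $\eta^0$ so that $\nabla\eta^0$ is proportional to $\eta^0$ modulo $\epsilon^{l+1}$.

Put $\tilde\eta^0=D\eta^0/\epsilon$ and $\tilde\eta^i=D\eta^i$ for $i\ge1$. These form a basis for $\tilde\Lambda$. Indeed, at $\epsilon=0$ the $\tilde\eta^i$ with $i\ge1$ are independent and annihilated by $D'$, while $D'\tilde\eta^0=\eta^0$. Modulo $\epsilon^l$ we find $\tilde\nabla\tilde\eta^0\equiv\lambda(\kappa+Q/\epsilon)\tilde\eta^0$ and $\tilde\nabla\tilde\eta^i\equiv0$. So the rank one condition holds, and
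\[
 \tilde\kappa=\kappa+Q/(\lambda-\alpha_j),\qquad \tilde\omega_j=\omega_j+1.
\]

By Step 2, $\rho_i$ is unchanged unless $D$ annihilates the part of $\ker L$ in the class $i$. This happens only for $\mathcal B_{\rho_i}$, and then (\ref{fuchs}) gives $\tilde\rho_i=\rho_i+1$. Thus in all cases $\mathcal B_a$ acts by $a\mapsto a+1$ and $\tilde\sigma_s=\sigma_{s-1}$. The same intertwining shows that $D$ maps $\Omega_b$ isomorphically onto $\tilde\Omega_b$, for every transformation except $\mathcal B_b$.

The new solution is regular. Suppose an entry of $\tilde\psi$ or $\tilde\varphi$ vanished at a root. By the shift automorphism, that sequence would vanish on a whole residue class, modulo $N$ in case (a) and modulo $p$ in case (b). Its linear equation would then make it zero everywhere. This is impossible, since $\tilde\kappa$ vanishes at no root.

\emph{Step 5: invertibility and the flows.} The $\mathcal S_i$ are involutions. For $\mathcal B_a$, the space $\ker D'=D\ker(\Lambda-\alpha)$ is determined rationally by $(\tilde L,\tilde B)$. For $a=\omega_j$ it is the kernel of $\tilde B$ in $\ker(\tilde\Lambda-\alpha)$. For $a=\rho_i$ it is the sum of the $\tilde\Omega_{\rho_l}$ with $l\ne i$. This kernel determines the monic operator $D'$, and then $D$, $L$, $B$ and $y$. So the new parameters and initial data generate $\mathbb F$, and each transformation is an automorphism.

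Let $U=(\partial_kD+D\Lambda^k_+)D^{-1}$. In case (b) it is clearly banded. In case (a), the operator $\partial_k-\Lambda^k_+$ commutes with $L$ and $B$, so it preserves $\Omega_a$. Hence $\partial_kD+D\Lambda^k_+$ annihilates $\Omega_a$, and $U$ is banded by the division rule. We have $\partial_k\tilde L=[U,\tilde L]$ and $\partial_k\tilde M=[U,\tilde M]$. By $(*)$, $U=U_+$. Expansion in powers of $T^{-1}$ gives $U_+=\tilde\Lambda^k_+$. Since $\tilde y$ is determined by $(\tilde L,\tilde M)$, the transformation commutes with $\partial_k$.

\emph{Step 6: the lattice.} On the indices of $\sigma$, the $\mathcal S_i$ generate the affine symmetric group. This group consists of the bijections $\pi$ of $\mathbb Z$ with $\pi(l+p)=\pi(l)+p$ and $\sum_{l=0}^{p-1}(\pi(l)-l)=0$. Fix $s$, and take $\pi(l)=l+1-p$ for $l\equiv s\pmod p$ and $\pi(l)=l+1$ otherwise. For $p=1$ this is the identity. Let $\mathcal T_{a,s}$ be $\mathcal B_a$ followed by a word in the $\mathcal S_i$ that replaces $\sigma_l$ by $\sigma_{\pi(l)}$. Then $\mathcal T_{a,s}$ increases $a$ and $\sigma_s$ by $1$ and fixes the other exponents in (\ref{fuchs}).

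We show that $\mathcal T_{a,s}$ and $\mathcal T_{b,s'}$ commute. The two orders of composition are conjugations by products $H_1,H_2$ of operators $D$. They lead to pairs $(L_1,B_1)$ and $(L_2,B_2)$ with the same $\mu$. By Step 4, $\ker H_1=\ker H_2$. Indeed, this kernel is $\Omega_a+\Omega_b$ if $a\ne b$, and it is the preimage of $\tilde\Omega_a$ under the first Darboux operator if $a=b$.

Multiplying the operators $D'$ and $D^{-1}$ in reverse order, we get a banded $H_1'$ with $H_1H_1'=q(\Lambda_1)$ for a monic quadratic $q$. It maps $\ker q(\Lambda_1)$ into $\ker H_1=\ker H_2$. By the division rule,
\[
 U=H_2H_1^{-1}=H_2H_1'\,q(\Lambda_1)^{-1}
\]
is banded. It satisfies $UL_1=L_2U$ and $UB_1=B_2U$, hence $UM_1=M_2U$. It also equals $1$ up to negative powers. By $(*)$, $U=1$, so the two compositions coincide.

Finally, take the $m+p+1$ transformations $\mathcal T_{a,0}$ and the $p-1$ transformations $\mathcal T_{\rho_0,s}$ with $1\le s<p$. They commute, and their translation vectors form a basis of the lattice of integer vectors preserving (\ref{fuchs}). Hence they generate $\mathbb Z^{m+2p}$.
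\end{proof}

\section{Conclusion}

The description of string equations by negative flows, found in \cite{Adler} for the Volterra lattice in general position, holds for all Bogoyavlensky lattices and all polynomials $Q$. Multiple roots need no new equations once the nonlocal variables take values in $\mathbb C[\lambda]/(Q)$, and the order of the system depends on $Q$ only through its degree.

Three questions remain. The decomposition into $p+1$ components is not unique, so for $p>1$ one may look for an equally explicit complete system of the least possible order. The lattice of B\"acklund transformations was constructed for one component and $Q(0)\ne0$. This includes all the systems whose transformations were studied in \cite{Adler}, but several components or a zero root need further work. Finally, our arguments are algebraic, and the description of regular solutions for real $t_k$ and of their asymptotics is open.

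\end{document}
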